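\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\Bbbk}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Fib}{\mathcal{F}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Seq}{\mathcal{C}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
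\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Fiber of Persistent Homology as a moduli space of local filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy type of the fibers of the persistence map in a range of degrees that grows with the dimension of the domain. For a compact polyhedron $X$ and a barcode $D$, the polyhedral fibers over $D$ on the iterated subdivisions of $X$ converge to the space of piecewise linear functions with barcode $D$. This space maps to a moduli space of filtered homotopy types, localized at the homology equivalences between finite complexes. We prove that the map is $(\lfloor (d-3)/2\rfloor-q)$-connected whenever $X$ is a $d$-manifold, or the product of one with any finite complex, and the bars born before the last endpoint of $D$ have degree at most $q$. If $D$ has no bars of degree one, the moduli space is that of filtered rational or $p$-local homotopy types, and for $d\geq 2q+5$ these classify the path components of the fiber. Other special cases are spaces of merge trees and a plus construction of $X$. We work out the example of one bar of multiplicity $g$ on a cube. In characteristic zero and degree at least two, its fiber has the homology of the discrete group $\GL_g(\Q)$ throughout the range.
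\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\newpage

\section*{Introduction}

Persistent homology summarizes a real-valued function by a barcode, which lists the values at which homology classes of the sublevel sets are born and die. Barcodes can be computed efficiently and are stable under perturbation \cite{CEH,EH}, and they have become a standard descriptor in Topological Data Analysis.

The summary is far from faithful, and the inverse problem asks for a description of what it discards \cite{OS}. Leygonie and Tillmann \cite{LT} gave this problem a geometric form. They showed that the filters on a finite simplicial complex with a prescribed barcode form a polyhedral complex, the fiber of the persistence map. Their theorem leaves open which space this is. Its homotopy type has been found for various graphs and, in the smooth setting, for surfaces, and its homology can be computed by machine for small complexes.

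In this paper we identify the fiber on domains of large dimension, for arbitrary barcodes. In a range of degrees that grows with the dimension, it is a moduli space of filtered homotopy types localized with respect to homology. In the main cases the localization is the classical rational or $p$-local one. Questions about the fiber thus become questions of homotopy theory, and many of them can then be answered.

\subsection*{Content and results}

Fix a field $\field$ of coefficients, a finite simplicial complex $K$ with underlying polyhedron $X$, and a barcode $D$. We write $\PH_K^{-1}(D)$ for the space of filters on $K$ with barcode $D$, and $\Fib_X(D)$ for the space of piecewise linear (PL) functions on $X$ with barcode $D$, with the uniform metric. We first show that the second space is the limit of the first under barycentric subdivision (Theorem~\ref{thm:subdivision}):
\[
\hocolim_{\rho\to\infty}\ \PH^{-1}_{\sd^\rho K}(D)\ \simeq\ \Fib_X(D).
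\]
This holds in every dimension. It comes from a description of both spaces as classifying spaces of posets of filtrations (Theorem~\ref{thm:poset}).

As a function moves in its fiber, its sublevel sets change by zigzags of homology equivalences between finite complexes. It is therefore natural to invert these maps. Let $X^+$ be the space obtained from $X$ by repeatedly coning off all finite $\field$-acyclic complexes, and let $0,1,\dots,n$ be the finite endpoints of $D$. We define $\Mod_X(D)$ to be the moduli space of sequences
\[
Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow Y_{n-1}\longrightarrow X^+
\]
with barcode $D$ in which each $Y_i$ is the localization over $X^+$ of a finite complex (Definition~\ref{def:moduli}). It depends only on the homotopy type of $X$. Localizing the sublevel sets of a function defines a map
\[
\Lambda:\Fib_X(D)\longrightarrow \Mod_X(D).
\]
Our main result (Theorem~\ref{thm:main}) concerns the case where $X$ is a compact PL manifold of dimension $d$, or the product of one with any compact polyhedron. If the bars born before the last endpoint of $D$ have degree at most $q$, then
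\[
\Lambda \text{ is $r$-connected},\qquad r=\Big\lfloor\frac{d-3}{2}\Big\rfloor-q .
\]
That is, $\Lambda$ is bijective on $\pi_j$ for $j<r$ and surjective on $\pi_r$. In particular, for every $X$ and every $D$ the fibers on $X\times[0,1]^d$ stabilize as $d$ grows, and their limit is $\Mod_X(D)$ (Corollary~\ref{cor:stable}). The monodromy maps of \cite{LT} correspond to forgetting stages of the sequence (Proposition~\ref{prop:monodromy}).

In section~\ref{sec:compute} we compute the moduli space. Let $R=\Q$ if $\field$ has characteristic zero and $R=\Z_{(p)}$ if it has characteristic $p$. When $D$ has no bars of degree one, the $Y_i$ are just the $R$-localizations of finite complexes with simply connected components (Theorem~\ref{thm:classical}). For $d\geq 2q+5$ we obtain a complete invariant: two functions are joined by a path in their common fiber if and only if their filtrations have the same $R$-local homotopy type over $X^+$ (Corollary~\ref{cor:components}). When $q=0$, the moduli space is a space of merge trees with labels in $X^+$ (Theorem~\ref{thm:degreezero}). For the simplest such barcode it is $X^+$ itself.

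In Appendix~\ref{sec:example} we take $X$ to be a cube and $D$ to have one bounded bar, of degree $j$ and multiplicity $g$. For $j=g=1$ the moduli space is $K(R^\times,1)$, so the fibers on finer and finer triangulations never stabilize. For $j\geq2$ in characteristic zero we find
\[
\HH_i(\Fib_X(D);\Z)\ \cong\ \HH_i(\GL_g(\Q);\Z)\qquad\text{for } i<r .
\]
For large $g$ this is the homology of the algebraic $K$-theory space of $\Q$.

We do not claim that the range $r$ is optimal. Bars of degree near $d/2$ or higher that are born before the last endpoint fall outside it, and we do not treat arbitrary continuous functions.

\subsection*{Related work}

Our starting point is \cite{LT}. Fibers have been studied on the interval by Curry \cite{Curry} and by Cyranka, Mischaikow and Weibel \cite{CMW}, on circles and stars by Mischaikow and Weibel \cite{MW}, and on trees by Beers and Leygonie \cite{BL}. For Morse functions, Leygonie and Beers \cite{LB} showed that each path component of a fiber is an orbit of the isotopies, and computed its homotopy type on many surfaces. Point clouds and multiparameter filters are treated in \cite{BHLLT} and \cite{HTTP}. We know of no earlier description of the homotopy type of the fiber over a general barcode in dimension above two.

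Leygonie and Henselman-Petrusek \cite{LHP} gave an algorithm for the fiber and conjectured that, over a certain barcode $D_K$, it has the Betti numbers of $K$. Pineda Montoya and coauthors \cite{PGPR} showed that this fiber is homotopy equivalent to $K$ for graphs but not in general, and they report a proposed proof of the conjecture by Jin. Theorem~\ref{thm:degreezero} identifies its stable homotopy type. The same paper produces fibers on graphs with homology in arbitrarily high degree, and models fibers with two endpoints by order complexes; Theorem~\ref{thm:poset} extends that model. Rational homotopy types of filtrations were introduced as refinements of the barcode by Zhou \cite{Zhou} and by Hess, Lavenir and Maggs \cite{HLM}.

Several ideas below come from elsewhere. That categories of complexes and equivalences model classifying spaces of automorphisms goes back to Hatcher \cite{Hatcher}, Waldhausen \cite{Wald} and Dwyer and Kan \cite{DK}. Localization at homology equivalences between finite complexes, also over a base, is due to Vogel \cite{Vogel} and was developed for link concordance and homology cobordism \cite{LeDimet,CO}; section~\ref{sec:local} reproves the part of that theory which we need. For plus constructions as nullifications see \cite{BC,CFS}. Lemma~\ref{lem:pullback} is in the spirit of the lifting theorem of Hausmann and Vogel \cite{HV}, and Lemma~\ref{lem:tree} uses the higher spanning trees of \cite{Kalai,DKM}.

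\newpage

\section{Fibers and posets of filtrations}

We set up the two fibers in section~\ref{sec:setup}. In section~\ref{sec:poset} we show that each is the classifying space of a poset of filtrations, and in section~\ref{sec:subdivision} we deduce that the fibers of filters converge under subdivision. No assumption on the dimension is made in this section.

\subsection{The persistence map on filters and on PL functions}
\label{sec:setup}

Homology $\HH_*$ has coefficients in the fixed field $\field$ unless others are shown. A map is a \emph{$\field$-equivalence} if it induces an isomorphism on $\HH_*$, and a space is \emph{acyclic} if it has the homology of a point.

Let $K$ be a non-empty finite simplicial complex and $X=|K|$. A \emph{filter} on $K$ is a real function on its simplices that does not decrease from a face to a coface. We view it as a function on $X$ that is constant on open simplices. If $f$ is a filter or a PL function, then each sublevel set $X_f^t:=f^{-1}(-\infty,t]$ is a compact subpolyhedron. The persistence module $t\mapsto \HH_*(X_f^t)$ is a finite sum of interval modules supported on \emph{bars} $[a,b)$, where $b=\infty$ is allowed. The bars, with their degrees, form the barcode $\PH(f)$. For a continuous non-decreasing map $\phi$ we have
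\begin{equation}
\label{eq:equivariance}
X_{\phi\circ f}^t=X_f^{t'},\qquad t'=\sup\{s\mid \phi(s)\leq t\}.
\end{equation}

By Eq.~\eqref{eq:equivariance}, composing with a PL homeomorphism of $\R$ lets us assume that the finite endpoints of a given barcode are $0,1,\dots,n$. The functions with this barcode are then non-negative. The homotopy $\min(f,n)+u\max(f-n,0)$, $u\in[0,1]$, deformation retracts them onto those bounded by $n$. From now on we therefore fix $n\geq1$, set $I:=[0,n]$, and let $D$ be any barcode whose finite endpoints are integers in $I$.

\begin{definition}
We denote by $\PH_K^{-1}(D)$ the space of filters $K\to I$ with barcode $D$, and by $\Fib_X(D)$ the space of PL functions $X\to I$ with barcode $D$. Both carry the uniform metric. We denote by $q(D)$ the largest degree of a bar born before $n$, or $0$ if there is none.
\end{definition}

Let $V_D(0)\to\cdots\to V_D(n)$ be the restriction to the integers of the graded persistence module with barcode $D$. A sequence of $n+1$ spaces \emph{has barcode $D$} if its homology is isomorphic to $V_D$. Then a function $f$ with values in $I$ has barcode $D$ if and only if
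\begin{equation}
\label{eq:criterion}
\begin{gathered}
X_f^0\subseteq\cdots\subseteq X_f^n=X \text{ has barcode } D,\text{ and}\\
X_f^s\subseteq X_f^t \text{ is a $\field$-equivalence whenever } i\leq s\leq t<i+1 \text{ for an integer } i.
\end{gathered}
\end{equation}

\subsection{The fiber is the classifying space of a poset}
\label{sec:poset}

\begin{definition}
Let $\Pos_X(D)$ be the set of sequences $A=(A_0\subseteq\cdots\subseteq A_{n-1})$ of compact subpolyhedra of $X$ such that $A_0\subseteq\cdots\subseteq A_{n-1}\subseteq A_n:=X$ has barcode $D$. We write $A\leq B$ if, for each $i$, we have $A_i\subseteq B_i$ and this inclusion is a $\field$-equivalence. Let $\Pos_K(D)$ be the subposet of sequences of subcomplexes of $K$.
\end{definition}

\begin{theorem}
\label{thm:poset}
There are weak homotopy equivalences
\[
\PH_K^{-1}(D)\simeq|\Pos_K(D)|\qquad\text{and}\qquad \Fib_X(D)\simeq|\Pos_X(D)|.
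\]
\end{theorem}

We use the following form of the nerve theorem.

\begin{lemma}
\label{lem:nerve}
Let $F$ be a space and $(F_A)_{A\in\Pos}$ a family of weakly contractible open subsets indexed by a poset, with $F_B\subseteq F_A$ whenever $A\leq B$. Suppose that for every $f\in F$ the poset $\{A\mid f\in F_A\}$ is non-empty and directed. Then both maps
\[
F\longleftarrow\hocolim_{A\in\Pos^{\mathrm{op}}}F_A\longrightarrow|\Pos|
\]
are weak homotopy equivalences.
\end{lemma}

\begin{proof}
By \cite[Theorem A.3.1]{HA}, the left map is a weak equivalence as soon as each poset $\{A\mid f\in F_A\}$ is weakly contractible, and directed posets are. The right map is induced by the weak equivalences $F_A\to *$.
\end{proof}

The zigzag is natural for a map of spaces $F\to F'$ together with a map of posets $A\mapsto A'$ such that $F_A$ is sent into $F'_{A'}$.

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
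We treat both cases together, writing $F$ for the fiber and $\Pos$ for the poset. For $A\in\Pos$, let $F_A$ be the set of $f\in F$ such that, for each $i<n$, there is $s\in[i,i+1)$ for which $A_i\subseteq X_f^s$ is a $\field$-equivalence. By Eq.~\eqref{eq:criterion} the same then holds for all larger $s<i+1$. Clearly $F_B\subseteq F_A$ if $A\leq B$. We check the other hypotheses of Lemma~\ref{lem:nerve}.

\emph{Openness.} Let $f\in F_A$, let $s$ be as above, and let $s+2\epsilon<i+1$. If $f'\in F$ is $\epsilon$-close to $f$, then
\[
A_i\subseteq X_{f'}^{s+\epsilon}\subseteq X_f^{s+2\epsilon}.
\]
The composite is a $\field$-equivalence, so the first inclusion is injective on homology. Its source and target both have homology of dimension $\dim V_D(i)$, so it is a $\field$-equivalence. Thus $F_A$ is open.

\emph{Directedness.} For $f\in F$ and $0<\epsilon\leq1$, put $C^\epsilon(f):=(X_f^{i+1-\epsilon})_{i<n}\in\Pos$. These elements increase as $\epsilon$ decreases, and $f\in F_A$ if and only if $A\leq C^\epsilon(f)$ for some $\epsilon$. So $\{A\mid f\in F_A\}$ is non-empty and directed.

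\emph{Contractibility.} Let $(f_c)$ be a family in $F_A$ parametrized by a sphere, possibly the empty one. By compactness there are $\delta\in(0,1)$ and sets $N_i\supseteq A_i$ such that $f_c\leq i+1-\delta$ on $N_i$ for all $c$ and all $i<n$. Here $N_i=A_i$ for filters, and $N_i$ is a neighborhood of $A_i$ for PL functions. Let $\phi:I\to I$ be the continuous map that fixes the integers, is constant on each $[i,i+1-\delta]$ and is linear on each $[i+1-\delta,i+1]$. The maps $\phi_u:=(1-u)\mathrm{Id}+u\phi$ fix the integers, preserve each $[i,i+1)$ and satisfy $\phi_u\leq\mathrm{Id}$. By Eq.~\eqref{eq:equivariance}, the functions $\phi_u\circ f_c$ stay in $F_A$. We may therefore assume that $f_c\leq i$ on $N_i$.

For filters, define $f_A(\sigma):=\min\{i\mid\sigma\subseteq A_i\}$. For PL functions, choose a triangulation in which each $A_i$ is a full subcomplex and each simplex meeting $A_i$ lies in $N_i$. Define $f_A$ on its vertices by the same formula and extend linearly. In both cases, for $s\in[i,i+1)$ the set $X_{f_A}^s$ lies in $N_i$ and deformation retracts onto $A_i$. Hence $f_A\in F_A$ and $f_c\leq f_A$. Now consider
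\[
f_{c,u}:=\max\big(f_c,\min(f_A,u)\big),\qquad u\in I,
\]
which runs from $f_c$ to $f_A$. Its sublevel set at $s$ is $X_{f_A}^s$ if $s<u$, and $X_{f_c}^s$ if $s\geq u$. For $s\in[i,i+1)$ both sets contain $A_i$, and both inclusions are $\field$-equivalences. By Eq.~\eqref{eq:criterion} we get $f_{c,u}\in F_A$, so the family contracts to $f_A$.
\end{proof}

\subsection{Convergence under subdivision}
\label{sec:subdivision}

Viewed as a function on $X$, a filter on $K$ is also a filter on the barycentric subdivision $\sd K$. This gives inclusions $\PH_K^{-1}(D)\subseteq\PH_{\sd K}^{-1}(D)\subseteq\cdots$.

\begin{theorem}
\label{thm:subdivision}
There is a weak homotopy equivalence $\hocolim_\rho\PH^{-1}_{\sd^\rho K}(D)\simeq\Fib_X(D)$.
\end{theorem}

\begin{proof}
By naturality of Theorem~\ref{thm:poset}, the left side is equivalent to $|\Pos'|$, where $\Pos':=\bigcup_\rho\Pos_{\sd^\rho K}(D)$. We apply Lemma~\ref{lem:nerve} to the open sets $F_A\subseteq\Fib_X(D)$ with $A\in\Pos'$. It suffices to find, for each $f\in\Fib_X(D)$ and $0<\epsilon<1/3$, an element of $\Pos'$ between $C^{3\epsilon}(f)$ and $C^\epsilon(f)$.

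Choose $\rho$ so that $f$ varies by less than $\epsilon$ on each simplex of $K':=\sd^\rho K$. By \cite[Chapter 1, Lemma 4]{Zeeman}, any subdivision of a complex is refined by an iterated derived subdivision, provided that the new vertices may be placed anywhere in the interiors of the simplices. So some $\rho'$-fold derived subdivision of $K'$ contains all the sets $X_f^{i+1-2\epsilon}$ as subcomplexes. Its canonical isomorphism with $\sd^{\rho'}K'$ is a PL homeomorphism $h$ of $X$ that preserves each simplex of $K'$. Then $h(C^{2\epsilon}(f))\in\Pos'$ and
\[
X_f^{i+1-3\epsilon}\subseteq h\big(X_f^{i+1-2\epsilon}\big)\subseteq X_f^{i+1-\epsilon}.
\]
The composite is a $\field$-equivalence and all three terms have homology of the same dimension. Hence both inclusions are $\field$-equivalences.
\end{proof}

\begin{remark}
In \cite[Section 5.2]{LT} it is observed that the filters on $K$ lie between the lower star filters on $K$ and those on $\sd K$, and it is asked how the three fibers are related. These inclusions interleave the tower of Theorem~\ref{thm:subdivision} with the tower of lower star fibers. So the latter also converges to $\Fib_X(D)$.
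\end{remark}

\section{The moduli space of local filtrations}

In section~\ref{sec:local} we localize spaces over a base at the $\field$-equivalences between finite complexes. In section~\ref{sec:plus} we construct the base $X^+$ and show that pulling back along $X\to X^+$ preserves homology and a finiteness property. The moduli space and the map $\Lambda$ are defined in section~\ref{sec:moduli}.

\subsection{Local maps and approximable spaces}
\label{sec:local}

We work in the $\infty$-category $\Spc$ of spaces \cite{HTT}, so that limits and colimits are homotopy limits and colimits. A space is \emph{finite} if it is equivalent to a finite CW complex. Finite spaces are compact objects and are closed under finite colimits. If $A\to Y$ is a map with $A$ finite, for instance empty, then the factorizations $A\to B\to Y$ with $B$ finite form a filtered $\infty$-category, and $Y$ is the colimit of the spaces $B$. A full subcategory of a filtered $\infty$-category that receives a map from every object is filtered and cofinal. Therefore:
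\begin{itemize}
\item[$(*)$] If every finite factorization of $A\to Y$ maps to one in a class $\mathcal J$ of finite factorizations, then $\mathcal J$ is filtered and $Y$ is the colimit over $\mathcal J$.
\end{itemize}

Let $W$ be the class of $\field$-equivalences between finite spaces.

\begin{definition}
A map $Y\to Z$ is \emph{local} if it is right orthogonal to $W$. This means that for every $C\to C'$ in $W$ the map
\[
\Map(C',Y)\longrightarrow\Map(C,Y)\times_{\Map(C,Z)}\Map(C',Z)
\]
is an equivalence. A space $Y$ is \emph{local} if $Y\to *$ is. A space $Y$ is \emph{approximable} if every map from a finite space to $Y$ factors through a $\field$-equivalence $B\to Y$ with $B$ finite.
\end{definition}

Let $\overline W$ be the smallest class of maps that contains $W$ and the equivalences and is closed under composition, cobase change and colimits of arrows. It consists of $\field$-equivalences. By \cite[Proposition 5.5.5.7]{HTT}, $\overline W$ and the local maps form a factorization system. Thus every map $A\to Z$ factors uniquely as
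\[
A\longrightarrow L_ZA\longrightarrow Z,
\]
with the first map in $\overline W$ and the second local. The functor $L_Z$ is left adjoint to the inclusion of the local maps into $\Spc_{/Z}$, and it inverts the maps in $W$. We write $L$ for $L_Z$ when $Z$ is a point.

\begin{lemma}
\label{lem:localization}
Let $A\to Z$ be a map with $A$ finite.
\begin{itemize}
\item[(i)] The space $L_ZA$ is approximable.
\item[(ii)] Let $Y\to Z$ be local with $Y$ approximable. A map $A\to Y$ over $Z$ is a $\field$-equivalence if and only if it induces an equivalence $L_ZA\to Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The factorizations $A\to B\to Z$ with $A\to B$ in $W$ form an $\infty$-category with finite colimits, hence a filtered one. Let $Y$ be the colimit of the spaces $B$. The map $A\to Y$ lies in $\overline W$, each $B\to Y$ is a $\field$-equivalence, and $Y$ is approximable by compactness. It remains to see that $Y\to Z$ is local.

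Consider a commutative square from a map $C\to C'$ in $W$ to $Y\to Z$. The map $C\to Y$ factors over $Z$ through some $B$. The pushout $B\sqcup_CC'$ is again an object of the indexing category, and it provides a lift $C'\to Y$. So lifts exist against all maps in $W$. Contracting a $j$-sphere in the space of lifts amounts to finding a lift against
\[
(\Sph^j\times C')\sqcup_{\Sph^j\times C}(\mathbb D^{j+1}\times C)\longrightarrow\mathbb D^{j+1}\times C',
\]
which is also in $W$. Hence the spaces of lifts are contractible.

(ii) One direction holds because $A\to L_ZA$ is a $\field$-equivalence. Conversely, let $A\to Y$ be a $\field$-equivalence. As $Y$ is approximable, $(*)$ applies to the finite factorizations $A\to B\to Y$ in which $B\to Y$ is a $\field$-equivalence. In these, $A\to B$ lies in $W$. So $A\to Y$ lies in $\overline W$, and $Y\simeq L_ZA$ by uniqueness of the factorization.
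\end{proof}

Consequently, the local maps $Y\to Z$ with $Y$ approximable are exactly the localizations of finite spaces over $Z$.

\subsection{The plus construction}
\label{sec:plus}

\begin{definition}
Put $X_0:=X$. Obtain $X_{j+1}$ from $X_j$ by attaching a cone along a cellular representative of every homotopy class of maps from a finite acyclic complex to $X_j$. We set $X^+:=\bigcup_jX_j$.
\end{definition}

The inclusion $X\to X^+$ is a $\field$-equivalence. Every map from a finite acyclic complex $Q$ to $X^+$ is null-homotopic. The suspensions of $Q$ are again finite and acyclic, so
\begin{equation}
\label{eq:null}
\Map_*(Q,X^+)\simeq *\quad\text{for every finite acyclic $Q$ and all choices of base points.}
\end{equation}
Thus $X^+$ is the nullification of $X$ with respect to the finite acyclic complexes, and depends only on the homotopy type of $X$.

\begin{lemma}
\label{lem:pullback}
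Let $Y\to X^+$ be a map with $Y$ approximable. Then $\widetilde Y:=Y\times_{X^+}X$ is approximable, and $\widetilde Y\to Y$ is a $\field$-equivalence.
\end{lemma}

\begin{proof}
Call a map $Z\to Z'$ \emph{good} if, for all finite $B\to Z'$, every map from a finite space $C$ to $B\times_{Z'}Z$ factors through a finite space $\widetilde B$ such that the composite $\widetilde B\to B$ is a $\field$-equivalence. Applying the condition twice shows that composites of good maps are good.

We claim that $Z\to Z':=Z\cup\mathrm{Cone}(Q)$ is good for every map $Q\to Z$ with $Q$ finite and acyclic. Represent the data by a finite simplicial pair and a map $(B,C)\to(Z',Z)$. Cover $Z'$ by the complement $U_0\simeq Z$ of the cone point and the open cone $U_1\simeq *$. Their intersection is $U_{01}\simeq Q$. After subdivision, $B=B_0\cup B_1$, where $B_0$ and $B_1$ consist of the simplices mapped into $U_0$ and $U_1$. Note that $C\subseteq B_0$. Put $B_{01}:=B_0\cap B_1$, and form the homotopy pullback $B_1':=B_1\times_{U_1}U_{01}\simeq B_1\times Q$. We have a commutative square of spans
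\[
\begin{array}{ccc}
(B_0\leftarrow B_{01}\to B_1')&\longrightarrow&(U_0\leftarrow U_{01}\to U_{01})\\
\big\downarrow&&\big\downarrow\\
(B_0\leftarrow B_{01}\to B_1)&\longrightarrow&(U_0\leftarrow U_{01}\to U_1).
\end{array}
\]
The pushouts of the right column are $Z$ and $Z'$, and that of the lower left span is $B$. Let $\widetilde B$ be the pushout of the upper left span. It is finite, and $C\to B_0\to\widetilde B\to B\times_{Z'}Z$ is a factorization of the given map. Since $Q$ is acyclic, $B_1'\to B_1$ is a $\field$-equivalence, and so is $\widetilde B\to B$ by the Mayer--Vietoris sequence. This proves the claim.

Every compact subset of $X^+$ lies in a subcomplex obtained from $X$ by finitely many such attachments. Hence $X\to X^+$ is good.

Now let $C\to\widetilde Y$ be a map with $C$ finite. The composite $C\to Y$ factors through a $\field$-equivalence $B\to Y$ with $B$ finite. So $C\to\widetilde Y$ factors through $B\times_{X^+}X$, and then through a finite space $\widetilde B$ for which $\widetilde B\to\widetilde Y\to Y$ is a $\field$-equivalence. By $(*)$, $\widetilde Y$ is a filtered colimit of such spaces $\widetilde B$. Therefore $\widetilde Y\to Y$ is a $\field$-equivalence. So is each $\widetilde B\to\widetilde Y$, which shows that $\widetilde Y$ is approximable.
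\end{proof}

\subsection{The moduli space and the comparison map}
\label{sec:moduli}

Write $[n-1]$ for the poset $0<\cdots<n-1$.

\begin{definition}
\label{def:moduli}
A \emph{local filtration} of $X$ is a sequence $Y=(Y_0\to\cdots\to Y_{n-1}\to X^+)$ in which each $Y_i$ is approximable and each map $Y_i\to X^+$ is local. The \emph{moduli space} $\Mod_X(D)$ is the $\infty$-groupoid of local filtrations with barcode $D$ and their equivalences in $\Fun([n-1],\Spc_{/X^+})$.
\end{definition}

In other words,
\[
\Mod_X(D)\simeq\coprod_{[Y]}B\hAut_{X^+}(Y),
\]
where $[Y]$ runs over the equivalence classes of local filtrations with barcode $D$, and $\hAut_{X^+}(Y)$ is the monoid of self-equivalences of the sequence over $X^+$.

By Lemma~\ref{lem:localization}(i), the functor $L_{X^+}$ sends each $A\in\Pos_X(D)$ to a local filtration with barcode $D$. It sends each relation $A\leq B$ to an equivalence. With Theorem~\ref{thm:poset} we obtain the \emph{comparison map}
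\[
\Lambda:\Fib_X(D)\simeq|\Pos_X(D)|\longrightarrow\Mod_X(D).
\]
It takes a function $f$ to the component of the localized sublevel set filtration $(L_{X^+}X_f^i)_{i<n}$.

\section{The fiber as a moduli space}

We state the main theorem in section~\ref{sec:statement} and reduce it to the connectivity of a category of filtrations inside $X$. That connectivity is proved in section~\ref{sec:proof}, using the spanning trees of section~\ref{sec:trees}. In section~\ref{sec:stable} we pass to the limit in the dimension and identify the monodromy maps.

\subsection{The main theorem}
\label{sec:statement}

A map is \emph{$r$-connected} if all its homotopy fibers are $(r-1)$-connected, where $(-1)$-connected means non-empty.

\begin{theorem}
\label{thm:main}
Let $X=X'\times M$, where $X'$ is a compact polyhedron and $M$ is a compact PL manifold of dimension $d$, possibly with boundary. For every field $\field$ and every barcode $D$, the map
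\[
\Lambda:\Fib_X(D)\longrightarrow\Mod_X(D)
\]
is $r$-connected, where $r=\lfloor(d-3)/2\rfloor-q(D)$.
\end{theorem}

The hypothesis on $X$ is used only through general position \cite[Chapter 5]{RS}. If $B$ is a compact polyhedron with $2\dim B+1\leq d$, then every map $B\to M$ can be uniformly approximated by PL embeddings. The same then holds for maps $B\to X$, as we may approximate the two coordinates separately.

Let $\Seq:=\Fun([n-1],\Spc_{/X})$. For $Y\in\Seq$, let $\Pos_{/Y}$ be the full subcategory of $\Pos_X(D)\times_\Seq\Seq_{/Y}$ on the pairs $(A,\alpha)$ in which $\alpha:A\to Y$ is a $\field$-equivalence at each stage.

\begin{proposition}
\label{prop:connected}
Let $X$ and $r$ be as in Theorem~\ref{thm:main}. If $Y_0\to\cdots\to Y_{n-1}\to X$ has barcode $D$ and each $Y_i$ is approximable, then $|\Pos_{/Y}|$ is $(r-1)$-connected.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:connected}]
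Let $Y\in\Mod:=\Mod_X(D)$. As $\Mod$ is a Kan complex, $\Mod_{/Y}\to\Mod$ is a Kan fibration with contractible source. So the homotopy fiber of $\Lambda$ over $Y$ is the realization of $\Pos_X(D)\times_\Mod\Mod_{/Y}$. This is the right fibration over $\Pos_X(D)$ whose fiber over $A$ is the space of equivalences $L_{X^+}A\to Y$ over $X^+$.

Put $\widetilde Y_i:=Y_i\times_{X^+}X$. By adjunction, naturally in $A$,
\[
\Map_{/X^+}(L_{X^+}A,Y)\simeq\Map_{/X^+}(A,Y)\simeq\Map_{/X}(A,\widetilde Y).
\]
By Lemma~\ref{lem:localization}(ii), the equivalences on the left correspond to the stagewise $\field$-equivalences in the middle. By Lemma~\ref{lem:pullback}, these correspond to the stagewise $\field$-equivalences on the right. Hence the homotopy fiber is $|\Pos_{/\widetilde Y}|$. Lemma~\ref{lem:pullback} also shows that $\widetilde Y$ has barcode $D$ and approximable terms, so Proposition~\ref{prop:connected} applies.
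\end{proof}

\subsection{Spanning trees}
\label{sec:trees}

A sublevel set may fill an open region of $X$ even though its homology lies in low degrees. Over a field, it can be replaced by a subcomplex of small dimension. We write $B^{(e)}$ for the $e$-skeleton of $B$.

\begin{lemma}
\label{lem:tree}
Let $B_0\subseteq\cdots\subseteq B_{n-1}$ be finite simplicial complexes and let $e\geq1$. There are subcomplexes $T_0\subseteq\cdots\subseteq T_{n-1}$ with $B_i^{(e-1)}\subseteq T_i\subseteq B_i^{(e)}$ such that $\HH_j(T_i)\to\HH_j(B_i)$ is an isomorphism for $j<e$ and $\HH_j(T_i)=0$ for $j\geq e$. In particular, $T_i\subseteq B_i$ is a $\field$-equivalence if $\HH_j(B_i)=0$ for $j\geq e$.
\end{lemma}

\begin{proof}
Choose a set of $e$-simplices of $B_i$ whose boundaries form a basis of the space of $(e-1)$-boundaries of $B_i$. These sets can be chosen increasing in $i$, by extending linearly independent families. Let $T_i$ be the union of $B_i^{(e-1)}$ with the chosen simplices. It has the same cycles and boundaries as $B_i$ in degrees below $e$, and it has no non-zero $e$-cycles.
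\end{proof}

\subsection{Contracting families of filtrations}
\label{sec:proof}

Given a sphere of filtrations, we thin them out, assemble them into one abstract filtered complex, complete this complex to a model of $Y$, and embed the result in $X$.

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Write $q=q(D)$, let $-1\leq m\leq r-1$, and set $e:=q+m+2$. Then $2e+1\leq d$. We show that every map $\Sph^m\to|\Pos_{/Y}|$ extends over the disc; for $m=-1$ this says that $\Pos_{/Y}$ is non-empty.

By Kan's $\mathrm{Ex}^\infty$ construction \cite{Kan}, such a map is represented by a functor $J\to\Pos_{/Y}$, where $J$ is the face poset of an iterated subdivision of $\partial\Delta^{m+1}$. The functor consists of an order preserving map $\sigma\mapsto A(\sigma)\in\Pos_X(D)$ and a cocone $\alpha:A(-)\to Y$ in $\Seq$. We connect it to a constant functor by a zigzag of natural transformations.

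\medskip\noindent\emph{Step 1: Thickening and thinning.}
Triangulate $X$ so that all the $A_i(\sigma)$ are subcomplexes. Let $N_i(\sigma)$ be the simplicial neighborhood of $A_i(\sigma)$ in the second barycentric subdivision. It increases with $i$ and $\sigma$, contains $A_i(\sigma)$ in its interior, and deformation retracts onto it. So $\alpha$ extends to a cocone on $N(-)$, and our functor is homotopic to $(N,\alpha)$.

The homology of $A_i(\sigma)$ vanishes above degree $q$. For each $\sigma$, Lemma~\ref{lem:tree} gives nested subcomplexes with
\[
A_i(\sigma)^{(q+\dim\sigma)}\subseteq T_i(\sigma)\subseteq A_i(\sigma)^{(q+1+\dim\sigma)}
\]
such that $T_i(\sigma)\subseteq A_i(\sigma)$ is a $\field$-equivalence. If $\sigma<\tau$, then $q+1+\dim\sigma\leq q+\dim\tau$, and therefore $T_i(\sigma)\subseteq T_i(\tau)$.

\medskip\noindent\emph{Step 2: Assembling the family.}
Define subpolyhedra of $|J|\times X$ by
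\[
E_i(\sigma):=\bigcup_{\sigma_0<\cdots<\sigma_j\leq\sigma}[\sigma_0,\dots,\sigma_j]\times T_i(\sigma_0),\qquad E_i:=\bigcup_{\sigma\in J}E_i(\sigma).
\]
We regard them as spaces over $X$ through the projection. Since $j+\dim\sigma_0\leq m$, we have
\[
\dim E_i\leq q+1+m=e-1.
\]
The polyhedron $E_i(\sigma)$ deformation retracts onto $\{\sigma\}\times T_i(\sigma)$, so the projection $E_i(\sigma)\to N_i(\sigma)$ is a $\field$-equivalence.

The cells of $E_i$ are the products of an open simplex $[\sigma_0,\dots,\sigma_j]$ with an open simplex of $T_i(\sigma_0)$. Such a cell lies in $E_i(\sigma)$ exactly when $\sigma_j\leq\sigma$. Hence the diagram $\sigma\mapsto E_i(\sigma)$ is projectively cofibrant, and $E$ is the colimit of the $E(\sigma)$ in $\Seq$. The cocone $E(-)\to N(-)\to Y$ therefore induces a morphism $\zeta:E\to Y$ in $\Seq$.

\medskip\noindent\emph{Step 3: Completing to a model of $Y$.}
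Represent $Y$ by a sequence of topological spaces over $X$ in which each $Y_i\to X$ is a Serre fibration. As $E$ is a sequence of inclusions of polyhedra, $\zeta$ is represented by a strict map of sequences over $X$. We construct compact polyhedra $B_0\subseteq\cdots\subseteq B_{n-1}$, compatible inclusions $E_i\subseteq B_i$, and compatible $\field$-equivalences $B_i\to Y_i$ that extend $\zeta$.

Suppose that $B_{i-1}$ has been constructed, with $B_{-1}=E_{-1}=\emptyset$. The polyhedron $G:=B_{i-1}\cup_{E_{i-1}}E_i$ maps to $Y_i$. As $Y_i$ is approximable, this map factors up to homotopy through a $\field$-equivalence $G'\to Y_i$ with $G'$ a finite simplicial complex. Let $B_i$ be the simplicial mapping cylinder of a simplicial approximation to $G\to G'$. By the homotopy extension property, $G\to Y_i$ extends to a $\field$-equivalence $B_i\to Y_i$.

Triangulate $B_{n-1}$ so that all the $B_i$ and $E_i$ are subcomplexes, and apply Lemma~\ref{lem:tree} with our value of $e$. Since $e>q$, the resulting trees are $\field$-equivalent to the $B_i$. Since $\dim E_i\leq e-1$, they contain the $E_i$. Replacing the $B_i$ by these trees, we may assume that $\dim B_{n-1}\leq e$. We now have natural transformations of functors $J\to\Seq$
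\begin{equation}
\label{eq:zigzag}
N(-)\longleftarrow E(-)\longrightarrow B,
\end{equation}
the last functor being constant, together with compatible stagewise $\field$-equivalences to $Y$.

\medskip\noindent\emph{Step 4: Embedding.}
Let $b:B_{n-1}\to X$ be the structure map. It sends each $E_i(\sigma)$ into the interior of $N_i(\sigma)$. Since $2e+1\leq d$, it can be approximated by a PL embedding $\iota$. Sufficiently close maps into a compact polyhedron are joined by arbitrarily small homotopies. So we can choose $\iota$ and a homotopy $b_u$ from $b$ to $\iota$ such that $b_u(E_i(\sigma))\subseteq N_i(\sigma)$ for all $u$, $i$ and $\sigma$. The homotopy defines a strictly commutative diagram of sequences of spaces over $X$,
\[
N(-)\longleftarrow E(-)\times[0,1]\longrightarrow B\times[0,1].
\]
At $u=0$ it restricts to the diagram~\eqref{eq:zigzag}. At $u=1$ it restricts to the diagram of subpolyhedra of $X$
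\begin{equation}
\label{eq:embedded}
N(-)\ \supseteq\ \iota E(-)\ \subseteq\ \iota B .
\end{equation}
The inclusions of the two ends are equivalences in $\Seq$ and are the identity on $N(-)$. Hence the maps from~\eqref{eq:zigzag} to $Y$ transfer to~\eqref{eq:embedded}, without change on $N(-)$. They remain stagewise $\field$-equivalences. It follows that all the sequences in~\eqref{eq:embedded} have barcode $D$ and that the inclusions are $\field$-equivalences. So~\eqref{eq:embedded} is a zigzag of functors $J\to\Pos_{/Y}$ from $(N,\alpha)$ to the constant functor at the object $\iota B$.
\end{proof}

\subsection{Stabilization and monodromy}
\label{sec:stable}

Composing with the projections gives maps $\Fib_{X\times[0,1]^d}(D)\to\Fib_{X\times[0,1]^{d+1}}(D)$.

\begin{corollary}
\label{cor:stable}
For every compact polyhedron $X$ and every barcode $D$, these maps are bijective on $\pi_j$ for $j<\lfloor(d-3)/2\rfloor-q(D)$, and
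\[
\hocolim_{d\to\infty}\Fib_{X\times[0,1]^d}(D)\simeq\Mod_X(D).
\]
\end{corollary}

\begin{proof}
The projections identify all the moduli spaces with $\Mod_X(D)$. The stabilization map sends $F_A$ into $F_{A\times[0,1]}$, and the projection $A\times[0,1]\to A$ is a natural equivalence. So the maps $\Lambda$ are compatible with stabilization, and Theorem~\ref{thm:main} applies.
\end{proof}

Let $\phi:[0,n]\to[0,n']$ be a non-decreasing surjection that is simplicial for the subdivisions by the integers. Up to rescaling, these are the simplicial morphisms of \cite{LT}, which represent all morphisms of barcodes up to homotopy. Let $\phi.D$ be the barcode obtained by applying $\phi$ to the endpoints of $D$ and discarding empty bars. For $j<n'$, let $i(j)$ be the integer for which $\phi$ maps $[i(j),i(j)+1]$ onto $[j,j+1]$.

\begin{proposition}
\label{prop:monodromy}
Under $\Lambda$, the monodromy $\Fib_X(D)\to\Fib_X(\phi.D)$, $f\mapsto\phi\circ f$, corresponds up to homotopy to the forgetful map $\Mod_X(D)\to\Mod_X(\phi.D)$, $(Y_i)_{i<n}\mapsto(Y_{i(j)})_{j<n'}$.
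\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:equivariance} we have $X_{\phi\circ f}^{j+s}=X_f^{i(j)+s}$ for $s\in[0,1)$. So the monodromy sends $F_A$ into $F_{A'}$, where $A'_j:=A_{i(j)}$. The claim follows from the naturality of Lemma~\ref{lem:nerve}, since localization is applied to each stage separately.
\end{proof}

\section{Computing the moduli space}
\label{sec:compute}

We express $\Mod_X(D)$ in classical terms for two large classes of barcodes: those without bars of degree one in section~\ref{sec:nodegreeone}, and those with $q(D)=0$ in section~\ref{sec:degreezero}. Let $p$ be the characteristic of $\field$. We put $R:=\Q$ if $p=0$ and $R:=\Z_{(p)}$ otherwise. By Nakayama's lemma, a map between finite spaces is a $\field$-equivalence if and only if it is an isomorphism on $\HH_*(-;R)$.

\subsection{Barcodes without bars of degree one}
\label{sec:nodegreeone}

We use the following standard facts \cite{HMR,Bousfield}. A simply connected space $A$ has an $R$-localization $A\to A_R$, which tensors homotopy groups and reduced integral homology groups with $R$. If $Y$ is simply connected and its homotopy groups are $R$-modules, then $\Map(-,Y)$ inverts all $R$-homology isomorphisms.

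\begin{definition}
A space $Y$ is \emph{$R$-finite} if its components are simply connected, their homotopy groups are $R$-modules, and $\bigoplus_j\HH_j(Y;R)$ is finitely generated over $R$.
\end{definition}

\begin{proposition}
\label{prop:Rfinite}
\begin{itemize}
\item[(i)] A space $Y$ with $\HH_1(Y)=0$ is local and approximable if and only if it is $R$-finite.
\item[(ii)] If $\HH_1(X)=0$, then $X^+$ is $R$-finite and $X\to X^+$ is an $R$-homology isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
Maps in $W$ are bijective on components, so we may assume that $Y$ and $X$ are connected.

(i) Let $Y$ be $R$-finite. It is local by the facts above. Let $C\to Y$ be a map with $C$ finite. After attaching finitely many cells we may assume that $C$ is simply connected. If the map is not a $\field$-equivalence, let $j\geq2$ be the least degree with $\HH_j(Y,C;R)\neq0$. This module is finitely generated, so $\HH_j(Y,C)=\HH_j(Y,C;R)\otimes_R\field$ is non-zero. The relative Hurewicz theorem for $C_R\to Y$ shows that $\pi_j(Y,C)\otimes R\to\HH_j(Y,C;R)$ is onto. We can therefore attach $j$-cells to $C$, mapping to $Y$, whose classes form a basis of $\HH_j(Y,C)$. This keeps $C$ simply connected, kills $\HH_j(Y,C)$, and leaves the other relative homology groups unchanged. After finitely many steps we reach a $\field$-equivalence. So $Y$ is approximable.

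Conversely, let $Y$ be local and approximable, so that $Y\simeq LA$ for a finite simplicial complex $A$ with $\HH_1(A)=0$. Lemma~\ref{lem:tree} with $e=2$ gives an acyclic subcomplex $T\subseteq A$ that contains the $1$-skeleton. Then $A':=A\cup\mathrm{Cone}(T)$ is simply connected, and $A\to A'_R$ is a $\field$-equivalence to an $R$-finite space. By the first part and Lemma~\ref{lem:localization}(ii), $Y\simeq A'_R$.

(ii) The map $\pi_1(X)\to\pi_1(X^+)$ is onto. It is also trivial, because the $1$-skeleton of $X$ lies in a finite acyclic complex as above. So $X^+$ is simply connected. For a prime $\ell\neq p$, the complex $Q=\Sph^1\cup_\ell\mathbb D^2$ is acyclic, and $\Map_*(Q,X^+)$ is the homotopy fiber of the $\ell$-th power map of $\Omega X^+$. By Eq.~\eqref{eq:null}, multiplication by $\ell$ is bijective on the homotopy groups of $X^+$, which are therefore $R$-modules. Finally, finite acyclic complexes have the $R$-homology of a point, so coning them off does not change $R$-homology.
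\end{proof}

For a finite space $A$ with $\HH_1(A)=0$ we write $A_R:=LA$. By the proof above this agrees with the usual $R$-localization when $A$ is simply connected, and $X^+\simeq X_R$ when $\HH_1(X)=0$.

\begin{theorem}
\label{thm:classical}
If $D$ has no bars of degree one and $\HH_1(X)=0$, then $\Mod_X(D)$ is the moduli space of all sequences of $R$-finite spaces
\[
Y_0\longrightarrow\cdots\longrightarrow Y_{n-1}\longrightarrow X_R
\]
with barcode $D$, up to equivalence over $X_R$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Rfinite}, $X^+\simeq X_R$ is local. Hence a map $Y_i\to X^+$ is local if and only if $Y_i$ is. As $\HH_1(Y_i)=0$, Proposition~\ref{prop:Rfinite}(i) applies.
\end{proof}

The condition on $X$ is automatic if some function on $X$ has barcode $D$. Combining with Theorem~\ref{thm:main} gives a classification of the components of the fiber.

\begin{corollary}
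\label{cor:components}
Let $X=X'\times M$ with $\dim M\geq2q(D)+5$. Then the path components of $\Fib_X(D)$ correspond bijectively to the equivalence classes of local filtrations with barcode $D$. If $D$ has no bars of degree one, then $f,f'\in\Fib_X(D)$ lie in the same path component if and only if the sequences $((X_f^i)_R)_{i<n}$ and $((X_{f'}^i)_R)_{i<n}$ are equivalent over $X_R$.
\end{corollary}

\begin{example}
Let $\field=\Q$ and $X=[0,1]^d$ with $d\geq13$. Let $D$ consist of $[0,\infty)$ in degree $0$, of $g$ copies of $[0,1)$ in degree $2$, and of one copy of $[0,1)$ in degree $4$. A $\Q$-finite space with the homology $V_D(0)$ is obtained from a wedge of $g$ rational $2$-spheres by attaching one rational $4$-cell. The attaching class lies in $\pi_3(\bigvee_g\Sph^2)\otimes\Q\cong\mathrm{Sym}^2\Q^g$ and records the cup product. So the components of $\Fib_X(D)$ correspond to the quadratic forms on $\Q^g$, possibly degenerate, up to change of basis and scaling. For $g=2$ the discriminant distinguishes infinitely many.
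\end{example}

\subsection{Barcodes in degree zero}
\label{sec:degreezero}

Let $X$ be connected and suppose that $q(D)=0$. We assume that the part of $D$ in each degree $j>0$ consists of $\dim\HH_j(X)$ copies of $[n,\infty)$, as otherwise the fiber is empty. A \emph{merge tree} for $D$ is a sequence of finite sets $S=(S_0\to\cdots\to S_{n-1}\to *)$ whose barcode is the degree zero part of $D$.

\begin{theorem}
\label{thm:degreezero}
With the disjoint union taken over the isomorphism classes of merge trees for $D$,
\[
\Mod_X(D)\simeq\coprod_{[S]}\ E\Aut(S)\times_{\Aut(S)}(X^+)^{S_{n-1}} .
\]
\end{theorem}

\begin{proof}
We first show that every map from a finite set to $X^+$ is local. Let $C\to C'$ be in $W$; we may assume that it is an inclusion of connected complexes. Maps from $C$ and from $C'$ to a finite set are constant. So we need the homotopy fiber of $\Map(C',X^+)\to\Map(C,X^+)$ over each constant map to be contractible. This fiber is $\Map_*(C'/C,X^+)$, and Eq.~\eqref{eq:null} applies.

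Each term of a local filtration with barcode $D$ has the form $L_{X^+}A$, where $A$ is finite with acyclic components. By Eq.~\eqref{eq:null}, the map $A\to X^+$ factors through the $\field$-equivalence $A\to\pi_0A$. Hence $L_{X^+}A\simeq\pi_0A$. So a local filtration with barcode $D$ is the same as a merge tree $S$ for $D$ together with a map $S_{n-1}\to X^+$.
\end{proof}

\begin{example}
Let $n=1$, and let $D_X$ have a single bar $[0,\infty)$ in degree $0$. This is the barcode in \cite[Conjecture 1]{LHP}. Then $\Mod_X(D_X)\simeq X^+$. For a connected compact PL $d$-manifold $X$ we obtain a $\lfloor(d-3)/2\rfloor$-connected map $\Fib_X(D_X)\to X^+$. If $X$ is simply connected, then in this range the homotopy groups of the fiber are $\pi_j(X)\otimes R$.
\end{example}

\begin{example}
For $X=[0,1]^d$ we get $\Mod_X(D)\simeq\coprod_{[S]}B\Aut(S)$. If the bars have distinct birth times, then the groups $\Aut(S)$ are trivial. For $d\geq5$ the fiber then has one component for each merge tree, and each component is $\lfloor(d-5)/2\rfloor$-connected. On the interval, by contrast, the left-right order of the branches gives further components \cite{Curry}. So some hypothesis on the dimension is needed in Theorem~\ref{thm:main}.
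\end{example}

\newpage
\appendix

\section{A detailed example: one bounded bar on a cube}
\label{sec:example}

Let $X=[0,1]^d$, so that $X^+$ is contractible. For $j,g\geq1$, let $D^{j,g}$ be the barcode with one bar $[0,\infty)$ in degree $0$ and $g$ copies of $[1,2)$ in degree $j$. By Theorem~\ref{thm:main}, the map from its fiber to $\Mod^{j,g}:=\Mod_X(D^{j,g})$ is $r$-connected, with $r=\lfloor(d-3)/2\rfloor-j$.

A local filtration with this barcode is a map $Y_0\to Y_1$ in which $Y_0$ is the localization of a finite acyclic complex, hence a point. So $\Mod^{j,g}$ is the moduli space of pointed, local, approximable spaces whose reduced homology is $\field^g$ in degree $j$. Such a space is $LA$ for a finite space $A$ with the same homology. Torsion in $\HH_*(A;R)$ would contribute to $\HH_*(A)$ in two adjacent degrees, so the reduced $R$-homology of $A$ is $R^g$ in degree $j$.

\subsection{A single loop}

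\begin{proposition}
\label{prop:loop}
We have $\Mod^{1,1}\simeq K(R^\times,1)$.
\end{proposition}

\begin{proof}
The space $K(R,1)$ is local, because the homotopy groups of $\Map(C,K(R,1))$ are $\HH^1(C;R)$ and $\HH^0(C;R)$. It is approximable, being a telescope of circles along maps whose degrees are invertible in $R$. For $A$ as above, a generator of $\HH^1(A;R)$ gives a $\field$-equivalence $A\to K(R,1)$. By Lemma~\ref{lem:localization}(ii), $LA\simeq K(R,1)$. Its pointed self-equivalences form the discrete group $R^\times$.
\end{proof}

\begin{corollary}
Let $K$ be a triangulation of $[0,1]^d$ with $d\geq7$. Then the first Betti number of $\PH^{-1}_{\sd^\rho K}(D^{1,1})$ tends to infinity with $\rho$.
\end{corollary}

\begin{proof}
Here $r\geq1$, so $\HH_1(\Fib_X(D^{1,1});\Q)$ surjects onto the infinite dimensional space $R^\times\otimes\Q$. By Theorem~\ref{thm:subdivision} it is the colimit of the groups $\HH_1(\PH^{-1}_{\sd^\rho K}(D^{1,1});\Q)$.
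\end{proof}

\begin{remark}
The units of $R$ have a geometric meaning. Take an unknotted solid torus in the cube, with core $c$, and an unknotted curve $c'$ that winds $\ell$ times around it, where $\ell$ is prime to $p$ if $p>0$. Thicken $c$ to the solid torus, shrink the solid torus to $c'$, and move $c'$ back to $c$ by an isotopy. The homology with coefficients in $\field$ never changes. The resulting loop in the fiber acts on $\HH_1(c;R)$ by $\pm\ell$ or its inverse, depending on the direction.
\end{remark}

\subsection{Bars of higher degree}

\begin{proposition}
\label{prop:wedge}
Let $j\geq2$ and $Y:=(\bigvee_g\Sph^j)_R$. Then $\Mod^{j,g}\simeq B\hAut_*(Y)$, the classifying space of the pointed self-equivalences of $Y$. Hence
\[
\pi_1\Mod^{j,g}\cong\GL_g(R),\qquad \pi_{m+1}\Mod^{j,g}\cong\mathrm{Hom}_R\big(R^g,\pi_{j+m}Y\big)\quad(m\geq1).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:classical}, $Y_1$ is $R$-finite. Its reduced $R$-homology is $R^g$ in degree $j$, so $Y_1\simeq Y$ by the Hurewicz and Whitehead theorems. The homotopy groups follow from $\Map_*(Y,Y)\simeq(\Omega^jY)^g$.
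\end{proof}

\begin{theorem}
\label{thm:GL}
Let $\field$ have characteristic zero and let $j\geq2$. Then
\[
\HH_i\big(\Fib_X(D^{j,g});\Z\big)\cong\HH_i\big(\GL_g(\Q);\Z\big)\qquad\text{for } i<\lfloor(d-3)/2\rfloor-j,
\]
where $\GL_g(\Q)$ is regarded as a discrete group.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $\Mod^{j,g}\to B\GL_g(\Q)$ is an integral homology isomorphism. Its homotopy fiber is the universal cover $\widetilde\Mod$, a simply connected rational space of finite type. Let $z\in\GL_g(\Q)$ be twice the identity matrix.

The homotopy Lie algebra of $Y$ is free on $\pi_jY=\Q^g$ \cite{FHT}. So for $m\geq1$ the group $\pi_{j+m}Y$ is spanned by Whitehead products of one length $s\geq2$, or is zero. The element $z$ acts on $\pi_{m+1}\Mod^{j,g}=\mathrm{Hom}(\Q^g,\pi_{j+m}Y)$ by conjugation, that is, by the scalar $2^{s-1}$. Apply the Serre spectral sequence to the Postnikov tower of $\widetilde\Mod$. It shows that for $i>0$ the group $\HH_i(\widetilde\Mod;\Z)$ is a finite dimensional rational vector space on which all the eigenvalues of $z$ are of the form $2^w$ with $w\geq1$.

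Thus $z-1$ is invertible on $\HH_i(\widetilde\Mod;\Z)$. Since $z$ is central, $z-1$ also induces the zero map on group homology with these coefficients. Hence $\HH_*(\GL_g(\Q);\HH_i(\widetilde\Mod;\Z))=0$ for $i>0$. The Serre spectral sequence of $\widetilde\Mod\to\Mod^{j,g}\to B\GL_g(\Q)$ is therefore concentrated in its bottom row.
\end{proof}

\begin{remark}
By Suslin's stability theorem \cite{Suslin}, $\HH_i(\GL_g(\Q);\Z)\cong\HH_i(\GL_\infty(\Q);\Z)$ for $i\leq g$. For large $g$ and $d$, the fiber thus has in any given range the homology of the identity component of the algebraic $K$-theory space of $\Q$. In characteristic $p$, the spaces of Proposition~\ref{prop:wedge} are those from which Waldhausen \cite{Wald2} builds the $K$-theory of the $p$-local sphere, by letting $j$ and $g$ tend to infinity and applying Quillen's plus construction.
\end{remark}

\end{document}
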